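# A short proof of convergence of mean curvature flow in Fuchsian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Lin and Zhang proved that, in a Fuchsian manifold, a closed surface satisfying an angle condition flows by mean curvature to the totally geodesic surface. We give a one-page proof based on a single monotone quantity. The proof needs only a weaker, pointwise hypothesis. It also gives smooth convergence in the borderline case, where the original theorem gives continuous convergence.

## 1. Introduction

Let $(\Sigma,g_0)$ be a closed connected hyperbolic $n$-manifold, and let
$$M=\mathbb R\times\Sigma,\qquad \bar g=dr^2+\cosh^2 r\,g_0 .$$
Then $M$ has constant curvature $-1$, and $\Sigma=\{r=0\}$ is totally geodesic. Fuchsian manifolds are the case $n=2$.

For a hypersurface with unit normal $\nu$, put
$$AX=\bar\nabla_X\nu,\qquad H=\operatorname{tr}A,\qquad \Theta=\langle\partial_r,\nu\rangle .$$
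As in [HLZ], a closed hypersurface is a *geodesic graph* if $\Theta>0$. Mean curvature flow is the equation $\partial_tF=-H\nu$.

### Known results

**Theorem A** (Huang–Lin–Zhang [HLZ]). *Let $n=2$ and $a_0>0$. Let $S_0\subset M$ be a smooth closed surface on which $|r|\le a_0$ and $\min\Theta\ge\tanh a_0$. Then its mean curvature flow exists for all time, remains a geodesic graph, and converges continuously to $\Sigma$. The convergence is smooth if $\min\Theta>\tanh a_0$.*

Huang, Zhang and Zhou [HZZ] extended this to a class of warped products of any dimension. They use the same method, and they also need strict inequality for smooth convergence.

The only other approach I know is a recent preprint of Lam and Lin [LL]. By a computation of more than thirty pages, it asserts the conclusion for all geodesic graphs, with no further angle condition. That assertion is too strong, as a counterexample in the appendix shows. The appendix is not used in our proof.

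### What is new

**Theorem B.** *Let $S_0$ be a smooth closed hypersurface in $M$ such that*
$$\Theta>\tanh|r|\quad\text{at every point of }S_0. \tag{1}$$
*Then its mean curvature flow exists for all time and satisfies (1) at all times, so it remains a geodesic graph. It converges to $\Sigma$ exponentially fast in every $C^k$ norm.*

**Theorem B implies Theorem A, with smooth convergence in all cases.** At a point of $S_0$ where $|r|<a_0$, we have $\Theta\ge\tanh a_0>\tanh|r|$. A point where $|r|=a_0$ is an extremum of $r$ on $S_0$, so there $\Theta=1>\tanh|r|$. Hence (1) holds. ∎

The difficulty in both theorems is the gradient estimate. In [HLZ] and [HZZ] it is obtained in four stages:

1. Barriers and the avoidance principle give a decay rate for the height.
2. The Laplacians of the height and of the support function are converted into nonlinear evolution equations for $\Theta$ and then $\Theta^2$.
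3. Cauchy–Schwarz and Hamilton's trick give a differential inequality for $\min\Theta^2$.
4. The decay rate is inserted and the inequality is integrated. In the borderline case the resulting lower bound tends to zero.

We replace these stages by one observation: *the minimum of $\Theta\cosh r-|\sinh r|$, once positive, cannot decrease.* This follows from two linear equations by completing a square, in (5) below. No barrier, gradient term or ODE comparison appears, and the observation does not use any height estimate.

The two functions $z,\eta$ below are standard, and the formula for $\Delta\eta$ is an intermediate step in [HLZ]. We derive it again. Preserving graphs by means of a positive supersolution goes back to Ecker and Huisken [EH]. To my knowledge, the use of $\eta-|z|$ and the preserved condition (1) are new.

### The background result used

Besides the maximum principle, we use the classical regularity theory of quasilinear parabolic equations, on which [HLZ] and [HZZ] also rely.

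**(P)** *On a closed Riemannian manifold, consider*
$$u_t=a^{ij}(x,u,Du)\,D_iD_ju+b(x,u,Du),$$
*where the coefficients are smooth and $(a^{ij})$ is positive definite. Smooth initial data give a unique smooth solution on a maximal interval $[0,T)$. If $|u|+|Du|$ is bounded uniformly on $[0,T)$, then $T=\infty$ and $\sup_t\|u(\cdot,t)\|_{C^k}<\infty$ for every $k$.*

This is short-time existence together with the interior Hölder gradient estimate and the Schauder estimates, applied on time intervals of fixed length. See [LSU, Chapters IV and VI] or [Li, Chapters IV, VIII and XII].

## 2. Proof of Theorem B

Since $\Theta>0$, the projection $S_0\to\Sigma$ is a finite covering. If $S_0$ is connected and embedded, it has one sheet, because the highest points of the fibres form an open and closed subset. Otherwise, treat each component separately and replace $\Sigma$ by the corresponding cover. So we may assume that $S_0$ is the graph of a function on $\Sigma$.

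Up to tangential reparametrization, graphs $r=u(x,t)$ move by mean curvature exactly when $u_t=-H/\Theta$. With $D$ the connection of $g_0$, this equation is
$$u_t=g^{ij}D_iD_ju-(n+1-\Theta^2)\tanh u,$$
where
$$g_{ij}=u_iu_j+\cosh^2u\,(g_0)_{ij},\qquad \Theta=\frac{\cosh u}{\sqrt{\cosh^2u+|Du|^2}} .$$
It has the form required in (P). Take its maximal solution on $[0,T)$ and parametrize the graphs so that $\partial_tF=-H\nu$. Let $\nabla$ and $\Delta$ refer to the induced metric, and put $L=\partial_t-\Delta$.

### Step 1. Two linear equations

Put
$$z=\sinh r,\qquad V=\bar\nabla z=\cosh r\,\partial_r,\qquad \eta=\langle V,\nu\rangle=\Theta\cosh r .$$
The field $V$ is a gradient, and the Lie derivative of $\bar g$ along $V$ is $2z\bar g$. Hence $\bar\nabla_XV=zX$ for all $X$.

Differentiate $V=\nabla z+\eta\nu$ along the hypersurface. The tangential and normal parts give
$$\nabla^2z=zI-\eta A,\qquad \nabla\eta=A\nabla z .$$
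Take the trace of the first equation and the divergence of the second. By the Codazzi equation $\operatorname{div}A=\nabla H$,
$$\Delta z=nz-H\eta,\qquad \Delta\eta=\langle\nabla H,\nabla z\rangle+Hz-|A|^2\eta. \tag{2}$$

Along the flow $\bar\nabla_t\nu=\nabla H$, since $\langle\bar\nabla_t\nu,\partial_iF\rangle=\langle\nu,\bar\nabla_i(H\nu)\rangle=\partial_iH$. Therefore
$$\partial_tz=-H\eta,\qquad \partial_t\eta=-Hz+\langle\nabla z,\nabla H\rangle. \tag{3}$$
Subtracting (2) from (3) gives
$$Lz=-nz,\qquad L\eta=|A|^2\eta-2Hz. \tag{4}$$

### Step 2. The estimate

Let $\sigma=\pm1$. Since $|A-\sigma I|^2=|A|^2-2\sigma H+n$, equations (4) give
$$\boxed{\,L(\eta-\sigma z)=|A|^2(\eta-\sigma z)+\sigma z\,|A-\sigma I|^2.\,} \tag{5}$$
Hypothesis (1) says that $c:=\min_{S_0}(\eta-|z|)$ is positive. We claim that
$$\eta-|z|\ge c\quad\text{for all }t\in[0,T). \tag{6}$$

Fix $\varepsilon\in(0,c)$. Suppose that $e^{\varepsilon t}(\eta-|z|)$ reaches the value $c-\varepsilon$, for the first time at $(p,t_0)$. Then $t_0>0$. Choose $\sigma$ so that $\sigma z=|z|$ at $(p,t_0)$.

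The smooth function $w=e^{\varepsilon t}(\eta-\sigma z)$ is at least $c-\varepsilon$ for $t\le t_0$, with equality at $(p,t_0)$. So $Lw\le0$ at that point. But both terms on the right of (5) are nonnegative there, so $Lw\ge\varepsilon w>0$. This is a contradiction. Letting $\varepsilon\to0$ proves (6). In particular, (1) is preserved.

### Step 3. Conclusion

By (4), $L(e^{nt}z)=0$. The maximum principle gives
$$|u|\le|\sinh u|\le e^{-nt}\max_{S_0}|z| .$$
By (6), $\Theta\cosh u\ge c$, and so $|Du|\le c^{-1}\cosh^2u$. Thus $|u|+|Du|$ is bounded on $[0,T)$.

By (P), $T=\infty$ and every $C^k$ norm of $u$ is bounded uniformly in time. Finally, interpolation gives
$$\|u\|_{C^k}\le C_k\|u\|_{C^0}^{1/2}\|u\|_{C^{2k}}^{1/2}\le C_k'\,e^{-nt/2}.$$
This proves Theorem B. ∎

**Remark.** Condition (1) has a simple geometric meaning. Along a unit-speed geodesic, $z''=z$. So along the normal geodesic $\tau\mapsto\exp(\tau\nu)$, the function $\sinh r$ equals $z\cosh\tau+\eta\sinh\tau$. Hence (1) says that *every normal geodesic of the hypersurface crosses $\Sigma$ from below to above*.

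In terms of the graph function, (1) reads $|Du|\tanh|u|<1$. For example, it holds for every smooth $1$-Lipschitz function $u$ on $\Sigma$.

## Appendix. The angle condition cannot simply be dropped

This appendix only justifies the comment on [LL] in the introduction. Examples of loss of the graph property in other warped products appear in [Z] and [F]. The barrier below is modelled on Ecker's hyperboloid comparison [E, Chapter 3].

**Proposition.** *Let $n=2$. There is a smooth graph over $\Sigma$ whose mean curvature flow does not remain a smooth graph throughout $0\le t\le1$.*

This contradicts the unforced case of [LL, Theorem 1.1]. The discrepancy appears to arise in §2.2 of that preprint. There the identity $u_t=-H\Theta$, valid along normal trajectories, is used in fixed coordinates on $\Sigma$, where the equation is $u_t=-H/\Theta$.

**Proof.** *A barrier.* Fix distinct points $x_0,x_1\in\Sigma$. Take a smooth embedding $f:\Sigma\to\mathbb R^N$, translated and scaled so that $f(x_0)=0$ and $|df(v)|\ge|v|_{g_0}$ for all $v$. Put $Y=(\cosh r)f$. The Christoffel symbols of $\bar g$ give
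$$\bar\nabla^2r=\tanh r\,(\bar g-dr^2),\qquad \bar\nabla^2Y=Y\bar g+\cosh r\,(D^2f-fg_0).$$
Along a mean curvature flow, any function $\phi$ on $M$ satisfies $L\phi=-\operatorname{tr}_{TS}\bar\nabla^2\phi$. Hence, for a constant $C=C(f)$,
$$|Lr|\le2,\qquad |LY+2Y|\le C/\cosh r .$$
Every tangent plane contains a unit vector orthogonal to $\partial_r$, so $|\nabla Y|\ge1$.

Fix $m>2$ with $\cosh(m-2)\ge2C$. If $r\ge m$ initially, then $r\ge m-2$ for $t\le1$ by the maximum principle. For such a flow,
$$L|Y|^2\le-4|Y|^2+|Y|-2 .$$
Fix $R>m$ so large that $\max|f|\cosh m<(R-m)/4$ and $|f(x_1)|\cosh R\ge1$. Put
$$s=(r-R)/4,\qquad Q=|Y|^2-s^2+t-1 .$$
Then $-L(s^2)\le|s|+\frac18$. At a zero of $Q$ with $t\le1$ we have $|s|\le|Y|$, and therefore
$$LQ\le-4|Y|^2+2|Y|-\tfrac78<0 .$$
So the condition $Q<0$ is preserved for $0\le t\le1$.

*The initial graph.* Let $K$ be large and put $\rho=3/\cosh(K-7)$. Choose a smooth $u_0:\Sigma\to[m,K]$ that equals $K$ on the disc $B(x_0,\rho)$ and equals $m$ outside $B(x_0,2\rho)$.

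Outside $B(x_0,2\rho)$, the graph satisfies $|Y|<|s|$ by the choice of $R$. Inside, it satisfies $|Y|\le C'e^{r-K}$, with $C'\ge1$ independent of $K$. If $r<K-\log C'$, this gives $|Y|<1$. Otherwise it gives $|Y|\le C'<s$, provided $K$ is large. Thus $Q<0$ at $t=0$.

*The contradiction.* Suppose the flow is a smooth graph $u$ for $0\le t\le1$. Then $Q<0$ on it throughout.

At the point $(R,x_1)$ we have $Q\ge0$ at all times, so the surface never passes through it. For large $K$ we have $u_0(x_1)=m<R$. Hence $u(x_1,1)<R$.

The closed ball of radius $3$ about $(K-4,x_0)$ lies in $[K-7,K-1]\times\overline{B(x_0,\rho)}$. It is therefore strictly below the initial graph, and for large $K$ it is isometric to a ball in $\mathbb H^3$. Its boundary flows through concentric spheres of radius $\lambda(t)$, where $\cosh\lambda(t)=e^{-2t}\cosh3$. These survive beyond $t=1$, because $\cosh 3>e^2$. Disjoint closed surfaces stay disjoint under the flow, so $u(x_0,1)>K-4>R$.

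Since $\Sigma$ is connected, $u(x,1)=R$ for some $x$. At that point $Q=|Y|^2\ge0$, a contradiction. ∎
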